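\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{openproblem}{Open problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Mor}{\mathrm{M}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\abs}[1]{\lvert {#1}\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert {#1}\Bigr\rvert}
\newcommand{\Norm}[1]{\lVert {#1}\rVert}
\newcommand{\Arc}[1]{\lVert {#1}\rVert_{\mathrm{arc}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\title{Optimal Bourgain--Brezis estimates on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
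Among the norms that decrease under contractions, we find the weakest one that controls the action of divergence-free $\Leb^1$ vector fields on a homogeneous group: it is the mean oscillation along chord-arc curves. For the Bourgain--Brezis estimate with a Sobolev norm, we determine the best constant up to an absolute factor, and all the connected Lie groups and exponents for which the estimate holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A function whose gradient lies in $\Leb^n(\R^n)$ can be unbounded. Bourgain and Brezis discovered that it can nevertheless be integrated against any divergence-free $\Leb^1$ vector field \cite{BB04,BB07}, and Chanillo and Van Schaftingen extended this to homogeneous groups \cite{CVS}. We ask here which property of the function, and which property of the group, are responsible for such estimates.

As in \cite{CVS}, a homogeneous group $G$ is a connected, simply connected Lie group with a stratified Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_p$. We write $e$ for its identity, $\mu$ for a Haar measure, $\delta_r$ for its dilations and $Q=\sum_j j\dim V_j$ for its homogeneous dimension. We fix a basis $Y_1,\dots,Y_m$ of $V_1$ and assume that $m\ge2$, which only excludes the line. The basis defines the gradient $\nabla_b$ and the Carnot--Carath\'eodory distance $d$, and identifies horizontal vector fields and forms with maps from $G$ to $\R^m$. A field $F\in\Leb^1(G;\R^m)$ is divergence-free when $\int_G F\cdot\nabla_b\psi\dif\mu=0$ for all $\psi\in C^\infty_c(G)$. For a bounded continuous $\varphi\colon G\to\R^m$, let $N(\varphi)$ be the least number such that
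\[
 \Bigabs{\int_G\varphi\cdot F\dif\mu}\le N(\varphi)\Norm{F}_{\Leb^1(G)}
\]
for all divergence-free $F$. The main theorem of \cite{CVS} then reads
\begin{equation}
\label{ineqCVS}
 N(\varphi)\le C\Norm{\nabla_b\varphi}_{\Leb^Q(G)}\;,\qquad \varphi\in C^\infty_c(G;\R^m)\;.
\end{equation}

Several refinements are known. Critical fractional Sobolev norms can be used in \eqref{ineqCVS} \cite[Theorem 4]{CVS}. Wang and Yung proved on groups the approximation lemma behind the strong Bourgain--Brezis estimates \cite{WY}, and Van Schaftingen and Yung obtained Sobolev and Hardy inequalities for systems \cite{VSY}. On $\R^n$, the Lorentz and Besov endpoints were reached by Hernandez and Spector \cite{HS} and by Stolyarov \cite{St}. Van Schaftingen studied the space of all scalar functions on $\R^n$ that satisfy the estimate, and showed that it embeds in $\mathrm{BMO}$ \cite{VS}.

We give a condition that is both sufficient and necessary. Call an \emph{arc} a curve $\gamma\colon[0,L]\to G$, parametrized by length, such that $d(\gamma(s),\gamma(t))\ge\abs{s-t}/5$ for all $s,t$. Set
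\[
 \Arc{\varphi}=\sup_{\gamma}\frac1{L^2}\int_0^L\int_0^L\abs{\varphi(\gamma(s))-\varphi(\gamma(t))}\dif s\dif t\;,
\]
where $\gamma$ runs over all arcs. Call a \emph{contraction} a smooth $1$-Lipschitz map $\Phi\colon\R^m\to\R^m$ with $\Phi(0)=0$.

\begin{theorem}
\label{thmMain}
If $\varphi\colon G\to\R^m$ is bounded and continuous and $F\in\Leb^1(G;\R^m)$ is divergence-free, then
\begin{equation}
\label{ineqMain}
 \Bigabs{\int_G\varphi\cdot F\dif\mu}\le27\,\Norm{F}_{\Leb^1(G)}\Arc{\varphi}\;.
\end{equation}
Conversely, there exists $C$, depending only on $G$, such that for all such $\varphi$,
\begin{equation}
\label{ineqConverse}
 \Arc{\varphi}\le C\sup\{N(\Phi\circ\varphi):\Phi\text{ is a contraction}\}\;.
\end{equation}
Consequently, if $\mathcal E\colon C^\infty_c(G;\R^m)\to[0,\infty]$ satisfies $\mathcal E(\Phi\circ\varphi)\le\mathcal E(\varphi)$ for all contractions $\Phi$, then an estimate $N(\varphi)\le C\mathcal E(\varphi)$ holds if and only if an estimate $\Arc{\varphi}\le C'\mathcal E(\varphi)$ holds.
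\end{theorem}

The last assertion covers every quantity that is monotone in $\abs{\nabla_b\varphi}$ or in the differences $\abs{\varphi(x)-\varphi(y)}$. Thus \eqref{ineqMain} is at least as strong as \eqref{ineqCVS}, as its fractional version, and as any other valid estimate of this kind. The contractions cannot be removed from \eqref{ineqConverse}, even for scalar functions tested in all directions (Proposition~\ref{propScalar}).

The proof of \eqref{ineqMain} goes through circulation integrals, whose link with the problem goes back to \cite{BB04,BBM,Sm}. It is a variational form of the surgery of curves of Hernandez and Spector \cite{HS}. Chen, Goodman, Hernandez and Spector carried that surgery over to geodesic spaces \cite{CGHS}, and a version of \eqref{ineqMain} with Ahlfors regular closed curves instead of arcs follows from their work. The main new point is the converse. The difficulty is that a circulation only sees $\varphi$ multiplied by the tangent vector, which can turn at every scale. On a noncommutative group, the tangent vector can even have mean zero on a geodesic. We handle this by a stopping time argument on the martingale of mean tangents.

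As an application, we find how much integrability of the gradient is needed. For $1<q\le Q$ and $1\le\sigma\le\infty$, define the Lorentz--Morrey norm
\[
 \Norm{g}_{\Mor^{q,\sigma}}=\sup_{x\in G,\ r>0}r^{1-\frac Qq}\Norm{g}_{\Leb^{q,\sigma}(B(x,r))}\;.
\]
One has $\Mor^{Q,Q}=\Leb^Q$, and the norms become weaker as $q$ decreases. For $Q\ge3$, let $\mathcal G$ be the homogeneous fundamental solution of $-\Delta_b=-\sum_iY_i^2$.

\begin{theorem}
\label{thmMorrey}
Let $Q\ge3$. The estimate $N(\varphi)\le C\Norm{\nabla_b\varphi}_{\Mor^{q,\sigma}}$ holds on $C^\infty_c(G;\R^m)$ if and only if $q>Q-1$ or $(q,\sigma)=(Q-1,1)$. Moreover, if $F\in\Leb^1(G;\R^m)$ is divergence-free, the solution $U=F\ast\mathcal G$ of $-\Delta_bU=F$ satisfies, for every measurable $g$,
\[
 \int_G\abs{\nabla_bU}\,\abs{g}\dif\mu\le C\Norm{F}_{\Leb^1(G)}\Norm{g}_{\Mor^{Q-1,1}}\;.
\]
\end{theorem}

Because the constant in \eqref{ineqMain} is absolute, we can also follow the dependence of \eqref{ineqCVS} on the group.

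\begin{theorem}
\label{thmConstant}
There are absolute constants $c_1,c_2>0$ such that, on every homogeneous group, the best constant $C(G)$ in \eqref{ineqCVS} satisfies
\[
 c_1Q\le C(G)\,\mu(B(e,1))^{1/Q}\le c_2Q\;.
\]
\end{theorem}

Finally, we drop the assumption that the group is homogeneous. Let $G$ be any connected Lie group of dimension at least $2$, let $\mu$ be a left Haar measure, and let $Y_1,\dots,Y_m$ be linearly independent left-invariant vector fields that generate its Lie algebra. The definitions of $\nabla_b$, $d$ and $N$ are unchanged. For $r\le1$, $\mu(B(e,r))$ is comparable to $r^Q$ for some integer $Q\ge2$. For $r\ge1$, either it is comparable to $r^D$ for some integer $D\ge0$, and then $G$ is unimodular, or it grows exponentially, and then we set $D=\infty$ \cite{Gu,VSC}.

\begin{theorem}
\label{thmLie}
Let $G$ be a connected Lie group as above and let $1\le q<\infty$. The estimate $N(\varphi)\le C\Norm{\nabla_b\varphi}_{\Leb^q(G)}$ holds on $C^\infty_c(G;\R^m)$ if and only if
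\begin{enumerate}[(i)]
\item $Q\le q<D$, or
\item $Q\le q=D$ and there is a Lie group homomorphism $\pi\colon G\to\R^m$ with $Y_j\pi_i=\delta_{ij}$.
\end{enumerate}
\end{theorem}

Homogeneous groups fall under (ii), with $Q=D$. A related estimate on symmetric spaces of noncompact type was proved in \cite{CVSY}.

Our method is tied to the divergence, and it leaves the following question unanswered.

\begin{openproblem}
Can $\Norm{\nabla_b\varphi}_{\Leb^Q}$ be replaced by $\Arc{\varphi}$ in the estimate under higher order conditions of \cite[Theorem 5]{CVS}?
\end{openproblem}

Section~\ref{secCurves} reduces the computation of $N(\varphi)$ to a simple class of closed curves. The two inequalities of Theorem~\ref{thmMain} are proved in sections~\ref{secEstimate} and~\ref{secConverse}, and Theorem~\ref{thmMorrey} in section~\ref{secRegularity}. Section~\ref{secFurther} treats scalar functions, proves Theorems~\ref{thmConstant} and~\ref{thmLie}, and shows that on a class of metric spaces the Bourgain--Brezis estimate is equivalent to the Poincar\'e inequality.

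\section{Reduction to closed curves}
\label{secCurves}

In this section $G$ is any connected Lie group as in Theorem~\ref{thmLie}. The space $(G,d)$ is geodesic and proper, that is, its closed balls are compact. Curves are Lipschitz and geodesics are minimizing. A curve $\gamma$ satisfies $\gamma'=\sum_i\tau_iY_i$ almost everywhere, and its length is $\abs{\gamma}=\int\abs{\tau}$. We put
\[
 \int_\gamma\varphi=\int\varphi(\gamma(t))\cdot\tau(t)\dif t\;.
\]
When the homomorphism $\pi$ of Theorem~\ref{thmLie} exists, in particular on homogeneous groups, it is $1$-Lipschitz and $\tau=(\pi\circ\gamma)'$. We denote by $u_B$ the mean of $u$ on a ball $B$, by $u_\gamma$ its mean with respect to length on $\gamma$, and by $\ev_1,\dots,\ev_m$ the basis of $\R^m$. We also set $\ell(t)=\exp(tY_1)$.

Functions are always mollified by convolution on the left, which commutes with $\nabla_b$. Since $N$ is a seminorm and $N(\varphi)\le\Norm{\varphi}_{\Leb^\infty}$, any of the estimates of $N(\varphi)$ by a norm of $\nabla_b\varphi$ considered here extends from $C^\infty_c$ to compactly supported Lipschitz maps.

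\begin{lemma}
\label{lemPotential}
Let $\varphi\colon G\to\R^m$ be bounded and continuous and let $K\ge0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $N(\varphi)\le K$;
\item $\abs{\int_\gamma\varphi}\le K\abs{\gamma}$ for every closed curve $\gamma$;
\item there is a Lipschitz function $v$ such that $\abs{v(y)-v(x)-\int_\gamma\varphi}\le K\abs{\gamma}$ whenever $\gamma$ joins $x$ to $y$.
\end{enumerate}
The function in (c) satisfies $\abs{\nabla_bv-\varphi}\le K$ almost everywhere.
\end{lemma}

\begin{proof}
Assume (a). Let $\gamma$ be closed and let $\eta\in C_c(G)$ be a probability density. The functional $\omega\mapsto\int_G\eta(h)\int_{h\gamma}\omega\dif\mu(h)$ is given by a field $F$ with $\Norm{F}_{\Leb^1}\le\abs{\gamma}$. This field is divergence-free because each curve $h\gamma$ is closed. Letting $\eta$ concentrate at $e$ gives (b).

Assume (b). Let $v(x)$ be the infimum of $\int_\gamma\varphi+K\abs{\gamma}$ over the curves from $e$ to $x$. Closing these curves by a fixed one shows that $v(x)$ is finite. If $\gamma$ joins $x$ to $y$, then $v(y)\le v(x)+\int_\gamma\varphi+K\abs{\gamma}$. Together with the same bound for the reversed curve, this gives (c).

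Assume (c). The curves $t\mapsto x\exp(t\sum_i\xi_iY_i)$, with $\abs{\xi}=1$, show that $\abs{\nabla_bv-\varphi}\le K$. Truncate $v$ between $\pm(n-d(e,\cdot))_+$. The resulting functions $v_n$ are compactly supported and uniformly Lipschitz, and they agree with $v$ on any given ball for large $n$. If $F$ is divergence-free, mollification gives $\int F\cdot\nabla_bv_n=0$. By dominated convergence $\int F\cdot\nabla_bv=0$, whence (a).
\end{proof}

We call $v$ a \emph{potential} of $\varphi$ when it satisfies (c) with $K=N(\varphi)$.

The next step is purely metric. For maps $f,w$ from a metric space $X$ to $\R^n$, with $f$ continuous and $w$ locally Lipschitz, write $\int_\gamma f\cdot\mathrm dw=\int f(\gamma(t))\cdot(w\circ\gamma)'(t)\dif t$.

\begin{definition}
A \emph{lens} of size $r>0$ is a pair $(\alpha,\beta)$ of curves parametrized by length, with the same initial point and the same final point, such that $\beta$ is a geodesic of length $r$, $\abs{\alpha}=2r$, and $d(\alpha(s),\alpha(t))\ge\abs{s-t}/2$ for all $s,t$.
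\end{definition}

\begin{lemma}
\label{lemLens}
Let $X$ be a proper geodesic space and let $\Lambda(\gamma)=\int_\gamma f\cdot\mathrm dw$. If $\abs{\Lambda(\alpha)-\Lambda(\beta)}\le Kr$ for every $r>0$ and every lens of size $r$, then $\abs{\Lambda(\gamma)}\le K\abs{\gamma}$ for every closed curve $\gamma$.
\end{lemma}

\begin{proof}
Fix $K'>K$, $x_0\in X$ and $L>0$. Minimize $\Lambda(\gamma)+K'\abs{\gamma}$ among the closed curves based at $x_0$ of length at most $L$. A minimizer exists by the Arzel\`a--Ascoli theorem: under uniform convergence with bounded Lipschitz constants, the length is lower semicontinuous, and $(w\circ\gamma)'$ converges weakly, so that $\Lambda$ is continuous. It suffices to prove that the minimizer is constant, since then $\Lambda\ge-K'\abs{\,\cdot\,}$ on these curves and on their reversals.

Suppose that it is not, and parametrize it by length. If $\alpha$ is a subcurve and $\beta$ is a geodesic with the same endpoints, minimality gives
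\begin{equation}
\label{ineqMinimal}
 K'(\abs{\alpha}-\abs{\beta})\le\Lambda(\beta)-\Lambda(\alpha)\;.
\end{equation}
The right-hand side does not change when a constant is subtracted from $f$. By uniform continuity, it is therefore $o(\abs{\alpha})$, uniformly as $\abs{\alpha}\to0$. Hence $\abs{\alpha}<2\abs{\beta}$ for all sufficiently short subcurves. It follows that the set of pairs $s<t$ with $t-s\ge2d(\gamma(s),\gamma(t))$ is compact. It is not empty, because $\gamma$ is closed. Choose such a pair with $t-s$ least. By continuity $t-s=2d(\gamma(s),\gamma(t))$, and $\alpha=\gamma|_{[s,t]}$ forms a lens with $\beta$. Now \eqref{ineqMinimal} yields $K'\le K$, a contradiction.
\end{proof}

We shall also use the following form of the Poincar\'e inequality, proved by Varopoulos's classical translation argument. Let $\nu(r)=\mu(B(e,r))$ and let $\kappa(r)$ be the supremum of the modular function on $B(e,r)$.

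\begin{lemma}
\label{lemMeans}
If $u$ is a locally Lipschitz, possibly vector-valued, function on $G$, if $1\le q<\infty$ and if $d(x,y)\le r$, then
\[
 \abs{u_{B(x,r)}-u_{B(y,2r)}}\le4r\Bigl(\frac{\kappa(4r)\,\nu(4r)}{\nu(r)\,\nu(2r)}\Bigr)^{1/q}\Norm{\nabla_bu}_{\Leb^q(B(x,5r))}\;.
\]
\end{lemma}

\begin{proof}
We can assume that $u$ is smooth. The $q$-th power of the left-hand side is at most
\[
 \frac1{\nu(r)\nu(2r)}\int_{B(e,4r)}\int_{B(x,r)}\abs{u(zh)-u(z)}^q\dif\mu(z)\dif\mu(h)\;.
\]
Write $u(zh)-u(z)$ as an integral along $z\beta$, where $\beta$ is a geodesic from $e$ to $h$. By H\"older's inequality and a right translation, the inner integral is at most $(4r)^q\kappa(4r)\int_{B(x,5r)}\abs{\nabla_bu}^q\dif\mu$.
\end{proof}

\section{Proof of the estimate}
\label{secEstimate}

Arcs and $\Arc{\cdot}$ are defined in any metric space. Inequality \eqref{ineqMain} follows from Lemma~\ref{lemPotential} and the next proposition, applied with $w=\pi$.

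\begin{proposition}
\label{propMetric}
Let $X$ be a proper geodesic space, let $\varphi\colon X\to\R^n$ be continuous and let $w\colon X\to\R^n$ be $1$-Lipschitz. For every closed curve $\gamma$,
\[
 \Bigabs{\int_\gamma\varphi\cdot\mathrm dw}\le27\,\abs{\gamma}\,\Arc{\varphi}\;.
\]
\end{proposition}

\begin{proof}
Put $A=\Arc{\varphi}$. On every arc $\gamma$, the mean of $\abs{\varphi-\varphi_\gamma}$ is at most $A$. Both sides of a lens $(\alpha,\beta)$ of size $r$ are arcs, so that
\[
 \Bigabs{\int_\alpha\varphi\cdot\mathrm dw-\int_\beta\varphi\cdot\mathrm dw}\le3Ar+\abs{\varphi_\alpha-\varphi_\beta}\,r\;.
\]
By Lemma~\ref{lemLens}, it remains to prove that $\abs{\varphi_\alpha-\varphi_\beta}\le24A$.

The distance between the sets $\alpha([0,r/3])$ and $\beta([2r/3,r])$ lies in $[r/3,2r/3]$. Let $\zeta$ be a geodesic that realizes it, from a point $a$ of the first set to a point $b$ of the second. In these sets, choose subcurves $\alpha'$ and $\beta'$ of length $r/6$ with an endpoint at $a$ and at $b$ respectively.

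The concatenation of $\alpha'$, $\zeta$ and $\beta'$ has length at most $r$, and we claim that it is an arc. If $y\in\alpha'$ and $z\in\zeta$, then $d(a,z)\le d(y,z)$ by the choice of $\zeta$. The length between $y$ and $z$ is thus at most
\[
 2d(y,a)+d(a,z)\le2d(y,z)+3d(a,z)\le5d(y,z)\;.
\]
The same holds for $\beta'$ and $\zeta$. If $y\in\alpha'$ and $z\in\beta'$, the length between them is at most $r\le3d(y,z)$. This proves the claim.

Using this arc, we get $\abs{\varphi_{\alpha'}-\varphi_{\beta'}}\le6A$. Using $\alpha$ and $\beta$, we get $\abs{\varphi_\alpha-\varphi_{\alpha'}}\le12A$ and $\abs{\varphi_\beta-\varphi_{\beta'}}\le6A$.
\end{proof}

\section{Proof of the converse}
\label{secConverse}

From here to the end of section~\ref{secConstant}, $G$ is homogeneous. For a bounded continuous $u\colon G\to\R$, set
\[
 N_0(u)=\sup_{\abs{\xi}=1}N(u\xi)=\sup_{\gamma\text{ closed}}\frac1{\abs{\gamma}}\Bigabs{\int_\gamma u\dif\pi}\;;
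\]
the equality comes from Lemma~\ref{lemPotential}. This quantity is invariant under left translations, dilations and the addition of constants.

We first control the oscillation on balls. On $\R^n$ this is due to Van Schaftingen \cite{VS}. Nilpotency is used in a similar way for the Korn inequality in \cite{VSY}.

\begin{lemma}
\label{lemBMO}
For every ball $B$, one has $\fint_B\abs{u-u_B}^2\dif\mu\le CN_0(u)^2$.
\end{lemma}

\begin{proof}
The operator $\mathcal R=(-1)^p\sum_iY_i^{2p}$ is a Rockland operator. By the theorem of Helffer and Nourrigat \cite{HN} (see \cite[Section 4.1]{FR}), it is hypoelliptic, and $\Norm{Ph}_{\Leb^2}\le C_P\Norm{\mathcal Rh}_{\Leb^2}$ for $h\in C^\infty_c(G)$ whenever $P$ is a left-invariant differential operator, homogeneous of degree $2p$.

Given $i$, choose $j\ne i$. In the expansion of $(\ad Y_i)^pY_j=0$, all the terms except $\pm Y_jY_i^p$ begin with $Y_i$. Hence $Y_jY_i^{2p}=Y_iP_i$, where $P_i$ is left-invariant and homogeneous of degree $2p$. The field $(Y_i^{2p}h)\ev_j-(P_ih)\ev_i$ is therefore divergence-free. Test it against $u\ev_j$ and sum over $i$. With $B=B(e,1)$ and $h\in C^\infty_c(B)$, we obtain
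\[
 \Bigabs{\int_Bu\,\mathcal Rh\dif\mu}\le N_0(u)\sum_i\bigl(\Norm{Y_i^{2p}h}_{\Leb^1}+\Norm{P_ih}_{\Leb^1}\bigr)\le CN_0(u)\Norm{\mathcal Rh}_{\Leb^2}\;.
\]
Let $u_1$ be the orthogonal projection of $u$, in $\Leb^2(B)$, on the closure of $\mathcal RC^\infty_c(B)$. Then $\Norm{u_1}_{\Leb^2(B)}\le CN_0(u)$, and $u_2=u-u_1$ solves $\mathcal Ru_2=0$ in $B$. Hypoellipticity and the closed graph theorem give
\[
 \sup_{B(e,1/2)}\abs{\nabla_bu_2}\le C\Norm{u_2-u_B}_{\Leb^2(B)}\;.
\]
Write $\omega(x,r)=(\fint_{B(x,r)}\abs{u-u_{B(x,r)}}^2\dif\mu)^{1/2}$. For $0<\theta\le1/2$, we deduce
\[
 \omega(x,\theta r)\le C\theta\,\omega(x,r)+C\theta^{-Q/2}N_0(u)\;,
\]
first for $(x,r)=(e,1)$, and then in general by invariance. Since $u$ is bounded, $\sup\omega$ is finite. We conclude by choosing $\theta$ with $C\theta\le1/2$.
\end{proof}

This allows us to use curves that are not closed.

\begin{lemma}
\label{lemOpen}
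If $\gamma$ is a curve of length $r$ starting at $x$, then
\[
 \Bigabs{\int_\gamma(u-u_{B(x,r)})\dif\pi}\le CrN_0(u)\;.
\]
\end{lemma}

\begin{proof}
Assume that $u_{B(x,r)}=0$. Let $\abs{\xi}=1$ and let $v$ be a potential of $u\xi$, so that $\abs{\nabla_bv}\le\abs{u}+N_0(u)$. Let $d(x,y)\le r$ and $B_j=B(y,5\cdot2^{-j}r)$. By Lemma~\ref{lemBMO}, $\fint_{B_j}\abs{u}\dif\mu\le C(1+j)N_0(u)$ for $j\ge0$. Lemma~\ref{lemMeans} with $q=1$ then gives, by telescoping,
\[
 \abs{v(y)-v_{B(x,2r)}}\le C\sum_{j\ge0}2^{-j}r\fint_{B_j}\abs{\nabla_bv}\dif\mu\le CrN_0(u)\;.
\]
Apply this to the two endpoints of $\gamma$ and use Lemma~\ref{lemPotential}(c).
\end{proof}

Let now $\gamma\colon[0,L]\to G$ be an arc and let $\tau=(\pi\circ\gamma)'$, so that $\abs{\tau}=1$ almost everywhere. Dyadic intervals are those obtained from $[0,L]$ by repeated bisection, and $\tau_I$ is the mean of $\tau$ on $I$. This mean can vanish, but it is rarely small.

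\begin{lemma}
\label{lemSmall}
The sum of the lengths of the dyadic intervals $I$ with $\abs{\tau_I}<1/20$ is at most $CL$.
\end{lemma}

\begin{proof}
There exists $n$, depending only on $G$, such that every dyadic $I$ contains a dyadic $J$ with $\abs{J}=2^{-n}\abs{I}$ and $\abs{\tau_J}\ge1/10$. Otherwise, by translation and dilation, there would be arcs $\gamma_n\colon[0,1]\to G$ starting at $e$ whose mean tangents on all dyadic intervals of length $2^{-n}$ have norm less than $1/10$. A subsequence would converge uniformly to a Lipschitz curve $\gamma_\infty$ such that $\pi\circ\gamma_\infty$ is $\frac1{10}$-Lipschitz. Thus $\abs{\gamma_\infty}\le1/10$, whereas its endpoints are at distance at least $1/5$.

Let $\tau^k$ be equal to $\tau_I$ on each dyadic interval $I$ of length $2^{-k}L$. If $\abs{\tau_I}<1/20$ for such an $I$, then $\abs{I}\le400\cdot2^n\int_I\abs{\tau^{k+n}-\tau^k}^2$. By the orthogonality of martingale differences, $\sum_k\Norm{\tau^{k+n}-\tau^k}_{\Leb^2}^2\le nL$.
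\end{proof}

The stopping time below is modelled on the corona decompositions of rectifiable sets \cite{DS}.

\begin{proof}[End of the proof of Theorem~\ref{thmMain}]
Let $u=\varphi_i$. For $c\in\R$ and $\abs{\xi}=1$, the map $y\mapsto(\abs{y_i-c}-\abs{c})\xi$ is a uniform limit of contractions. To prove \eqref{ineqConverse}, it is thus enough to show that
\begin{equation}
\label{ineqScalar}
 \Arc{u}\le C\sup_{c\in\R}N_0(\abs{u-c})\;.
\end{equation}
By homogeneity, assume that the supremum is at most $1$. The choice $c=\inf u$ shows that $N_0(u)\le1$.

Fix an arc $\gamma$ as above and set $f=u\circ\gamma$. For a dyadic interval $I$, let $a_I$ be the mean of $u$ on $B(\gamma(\inf I),\abs{I})$. By Lemma~\ref{lemBMO},
\begin{equation}
\label{ineqHalf}
 \abs{a_{I'}-a_I}\le C\qquad\text{if $I'$ is a half of $I$}\;.
\end{equation}
By the same lemma, the mean of $\abs{u-c}$ on that ball differs from $\abs{a_I-c}$ by at most $C$. Lemma~\ref{lemOpen}, applied to $\abs{u-c}$, gives therefore
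\begin{equation}
\label{ineqTangent}
 \Bigabs{\int_I\abs{f-c}\,\tau\dif t-\abs{a_I-c}\,\abs{I}\,\tau_I}\le C\abs{I}\qquad\text{for every }c\in\R\;.
\end{equation}

We associate to each dyadic $I$ a family $\mathcal J(I)$ of nonoverlapping dyadic subintervals. If $\abs{\tau_I}<1/20$, then $\mathcal J(I)=\{I\}$. Otherwise, $\mathcal J(I)$ consists of the maximal dyadic intervals $J\subseteq I$ that have a half $J'$ with $\abs{\tau_{J'}-\tau_I}>1/40$. The \emph{successors} of $I$ are all the halves of members of $\mathcal J(I)$, and $E(I)$ is the part of $I$ that they do not cover. Let $\mathcal S$ consist of $I_0=[0,L]$, its successors, their successors, and so on.

We first claim that
\begin{equation}
\label{ineqPacking}
 \sum_{I\in\mathcal S}\abs{I}\le CL\;.
\end{equation}
Let $\Delta_I$ be equal to $\tau_{I'}-\tau_I$ on each successor $I'$ of $I$, to $\tau-\tau_I$ on $E(I)$, and to $0$ outside $I$. This function has mean zero and is constant on each member of $\mathcal S$ strictly contained in $I$. The functions $\Delta_I$, $I\in\mathcal S$, are thus orthogonal. Since $\int\tau\cdot\Delta_I=\Norm{\Delta_I}_{\Leb^2}^2$, Bessel's inequality gives $\sum_{I\in\mathcal S}\Norm{\Delta_I}_{\Leb^2}^2\le L$. If $\abs{\tau_I}\ge1/20$, the total length of the successors of $I$ is at most $3200\Norm{\Delta_I}_{\Leb^2}^2$. If not, it equals $\abs{I}$. So \eqref{ineqPacking} follows from Lemma~\ref{lemSmall}.

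We next claim that, for every $I\in\mathcal S$,
\begin{equation}
\label{ineqLocal}
 \int_{E(I)}\abs{f-a_I}\dif t+\sum_{I'\text{ successor of }I}\abs{a_{I'}-a_I}\,\abs{I'}\le C\abs{I}\;.
\end{equation}
If $\abs{\tau_I}<1/20$, this is \eqref{ineqHalf}. Otherwise, let $\xi=\tau_I/\abs{\tau_I}$. By maximality, $\abs{\tau_J-\tau_I}\le1/40$ for $J\in\mathcal J(I)$. By Lebesgue's differentiation theorem, $\abs{\tau-\tau_I}\le1/40$ almost everywhere on $E(I)$. Hence $\xi\cdot\tau_J\ge1/40$, and $\xi\cdot\tau\ge1/40$ almost everywhere on $E(I)$. Apply \eqref{ineqTangent} with $c=a_I$, first on $I$ and then on each $J\in\mathcal J(I)$:
\[
\begin{split}
 C\abs{I}&\ge\int_I\abs{f-a_I}\,\xi\cdot\tau\dif t\\
 &\ge\frac1{40}\int_{E(I)}\abs{f-a_I}\dif t+\frac1{40}\sum_{J\in\mathcal J(I)}\abs{a_J-a_I}\,\abs{J}-C\abs{I}\;.
\end{split}
\]
Together with \eqref{ineqHalf}, this proves \eqref{ineqLocal}.

By \eqref{ineqPacking}, almost every $t$ belongs to finitely many members $I_0\supset\dots\supset I_k$ of $\mathcal S$. Then $t\in E(I_k)$ and
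\[
 \abs{f(t)-a_{I_0}}\le\abs{f(t)-a_{I_k}}+\sum_{l<k}\abs{a_{I_{l+1}}-a_{I_l}}\;.
\]
Integrating and using \eqref{ineqLocal} and \eqref{ineqPacking}, we get $\int_0^L\abs{f-a_{I_0}}\dif t\le CL$. This proves \eqref{ineqScalar}. The last assertion of the theorem follows at once from \eqref{ineqMain} and \eqref{ineqConverse}, since contractions preserve $C^\infty_c(G;\R^m)$.
\end{proof}

\section{Morrey norms and elliptic regularity}
\label{secRegularity}

Let $\rho$ be the distance to a curve of length $1$. For $0<t\le1$, the set $\{\rho<t\}$ is covered by at most $2/t$ balls of radius $2t$, so that
\begin{equation}
\label{ineqTube}
 \mu(\{\rho<t\})\le2^{Q+1}t^{Q-1}\nu(1)\;.
\end{equation}
This is where the exponent $Q-1$ comes from. The following lemma is an elementary relative of the Sobolev--Lorentz trace theorem of Korobkov and Kristensen \cite{KK}.

\begin{lemma}
\label{lemKernel}
Let $Q\ge3$ and let $k$ be smooth on $G\setminus\{e\}$ and homogeneous of degree $1-Q$. If $g$ is bounded and has compact support, then the bounded continuous function $(g\ast k)(x)=\int_Gg(y)k(y^{-1}x)\dif\mu(y)$ satisfies
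\[
 \Arc{g\ast k}\le C\Norm{g}_{\Mor^{Q-1,1}}\;.
\]
\end{lemma}

\begin{proof}
By invariance, we may assume that $\Norm{g}_{\Mor^{Q-1,1}}=1$ and consider an arc $\gamma$ of length $1$ starting at $e$. By H\"older's inequality, $\int_{B(e,r)}\abs{g}\dif\mu\le Cr^{Q-1}$. The part of $g$ outside $B(e,2)$ thus contributes a function whose gradient on $\gamma$ is at most
\[
 C\int_{G\setminus B(e,2)}\abs{g(y)}\,d(e,y)^{-Q}\dif\mu(y)\le C\;.
\]
The arc spends a time at most $10r$ in any ball of radius $r$. Since $Q>2$, this gives $\int_0^1d(y,\gamma(t))^{1-Q}\dif t\le C\rho(y)^{2-Q}$, where $\rho$ is the distance to $\gamma$. The remaining part of $g$ therefore contributes a function whose $\Leb^1$ norm on $\gamma$ is at most $C\int_{B(e,2)}\abs{g}\rho^{2-Q}\dif\mu$. By \eqref{ineqTube}, $\rho^{2-Q}$ is bounded in $\Leb^{(Q-1)/(Q-2),\infty}(B(e,2))$, which is the dual of $\Leb^{Q-1,1}(B(e,2))$.
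\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMorrey}]
The kernel $\mathcal G$ is smooth away from $e$ and homogeneous of degree $2-Q$, and $\varphi=(-\Delta_b\varphi)\ast\mathcal G$ for $\varphi\in C^\infty_c$ \cite{Fo}. After an integration by parts, $\varphi=\sum_i(Y_i\varphi)\ast k_i$, with $k_i$ as in Lemma~\ref{lemKernel}. Hence \eqref{ineqMain} gives the estimate for $(q,\sigma)=(Q-1,1)$. The case $q>Q-1$ follows by H\"older's inequality on balls.

With $k(z)=(Y_j\mathcal G)(z^{-1})$ and $g$ bounded with compact support, one has
\[
 \Bigabs{\int_Gg\,Y_jU_i\dif\mu}=\Bigabs{\int_G(g\ast k)F_i\dif\mu}\le C\Norm{F}_{\Leb^1}\Norm{g}_{\Mor^{Q-1,1}}\;.
\]
Choosing the sign of $g$ and using monotone convergence, we obtain the bound on $\nabla_bU$.

For the necessity, it is enough to rule out $q=Q-1$ with $\sigma>1$, since the norms with $q<Q-1$ are weaker. Let $\rho$ be the distance to the geodesic $\ell([0,1])$ and let $u_n=\min(n,\log_2^+(1/\rho))$. Then $\abs{\nabla_bu_n}\le C/\rho$, and the gradient vanishes unless $2^{-n}\le\rho\le1$. For every ball $B$ of radius $r$ and every $t>0$, a covering gives $\mu(B\cap\{\rho<t\})\le Crt^{Q-1}$. The decreasing rearrangement of $\abs{\nabla_bu_n}$ on $B$ is thus at most $C\min(2^n,(r/s)^{1/(Q-1)})$ at the point $s$, and it vanishes for $s>Cr$. Hence
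\[
 \Norm{\nabla_bu_n}_{\Mor^{Q-1,\sigma}}\le Cn^{1/\sigma}\;.
\]
On the other hand, $u_n=n$ on $\ell([0,1])$ and $u_n=0$ on $\ell([2,3])$, so that $\Arc{u_n}\ge2n/9$. By \eqref{ineqConverse}, the estimate fails.
\end{proof}

\section{Further inequalities}
\label{secFurther}

\subsection{Scalar functions}

Without contractions, $N_0$ is described by signed means on arcs. For an arc $\gamma$ from $x$ to $y$, let $B_\gamma=B(x,d(x,y))$.

\begin{proposition}
\label{propScalar}
For bounded continuous $u\colon G\to\R$,
\[
 \frac13N_0(u)\le\sup_{\gamma\text{ arc}}\frac1{\abs{\gamma}}\Bigabs{\int_\gamma(u-u_{B_\gamma})\dif\pi}\le CN_0(u)\;.
\]
There are functions $u_n\in C^\infty_c(G)$ with $N_0(u_n)\le C$ and $\Arc{u_n}\ge\sqrt n/C$. In particular, no inequality $N_0(\abs{u})\le CN_0(u)$ holds.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lemLens}, because $B_\alpha=B_\beta$ for a lens. The second follows from Lemmas~\ref{lemBMO} and~\ref{lemOpen}.

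Take $\phi\in C^\infty_c(]0,1[)$, $\phi\ne0$, and take $\chi\in C^\infty_c(G)$ equal to $1$ near $\ell([0,1])$. Set
\[
 a=\chi\,\phi'(\pi_1)\;,\qquad v_1=\chi\,\phi(\pi_1)\;,\qquad v_j=\pi_ja\quad(j\ge2)\;.
\]
The maps $b_j=a\ev_j-\nabla_bv_j$ are smooth, are supported in a ball $B(e,R)$, and vanish on the line $\ell(\R)$. Thus $\abs{b_j}\le C\rho$, where $\rho$ is the distance to this line. Let $T_{k,l}(x)=\ell(-l)\delta_{2^k}x$. For signs $\epsilon_k$, put
\[
 u_n=\sum_{k=0}^{n-1}\epsilon_k\sum_{l=0}^{2^k-1}a\circ T_{k,l}\;.
\]
One has $\rho\circ T_{k,l}=2^k\rho$, and for given $x$ and $k$ at most $2R+1$ of the points $T_{k,l}(x)$ lie in $B(e,R)$. Since $(\nabla_bv_j)\circ T_{k,l}$ is a gradient,
\[
 N(u_n\ev_j)\le\Bigl\lVert\sum_{k,l}\abs{b_j\circ T_{k,l}}\Bigr\rVert_{\Leb^\infty}\le C\sup_{t>0}\sum_{k\,:\,2^kt\le R}2^kt\le C\;.
\]
For $t\in[0,1]$, $u_n(\ell(t))=\sum_k\epsilon_k\phi'(2^kt\bmod1)$, which has mean zero. By the inequalities of Khintchine and Cauchy--Schwarz, the average over all signs of its norm in $\Leb^1([0,1])$ is at least $c\sqrt n\Norm{\phi'}_{\Leb^1}$. A suitable choice of signs gives the required $u_n$. The last assertion follows from \eqref{ineqScalar}.
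\end{proof}

\subsection{The best constant}
\label{secConstant}

Sobolev norms are brought onto arcs by a standard chaining argument.

\begin{lemma}
\label{lemChain}
Let $X$ be a metric space with a Borel measure that is finite and positive on balls. Let $u$ be continuous and let $q,\lambda\ge1$. Suppose that
\[
 \abs{u_{B(x,r)}-u_{B(y,2r)}}\le\Norm{g}_{\Leb^q(B(x,\lambda r))}\qquad\text{whenever }d(x,y)\le r\le L\;.
\]
Then, for every arc $\gamma$ of length $L$,
\[
 \frac1L\int_0^L\abs{u(\gamma(t))-u_{B(\gamma(0),2L)}}\dif t\le20\lambda q\Norm{g}_{\Leb^q(X)}\;.
\]
\end{lemma}

\begin{proof}
By telescoping, the integrand is at most $\sum_{j\ge0}\Norm{g}_{\Leb^q(B(\gamma(t),\lambda2^{-j}L))}$. A given point belongs to $B(\gamma(t),r)$ for a set of $t$ of measure at most $10r$. By H\"older's inequality and Fubini's theorem, the mean of the $j$-th term is at most $(10\lambda2^{-j})^{1/q}\Norm{g}_{\Leb^q}$. Finally, $\sum_{j\ge0}2^{-j/q}\le2q$.
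\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConstant}]
Multiplying $\mu$ by a constant does not change $N$, so we can assume that $\nu(r)=r^Q$. All the constants in this proof are absolute. For $q\ge Q$ and $d(x,y)\le r$, Lemma~\ref{lemMeans} gives
\begin{equation}
\label{ineqMeansHom}
 \abs{u_{B(x,r)}-u_{B(y,2r)}}\le8r^{1-Q/q}\Norm{\nabla_bu}_{\Leb^q(B(x,5r))}\;.
\end{equation}
With $q=Q$, Lemma~\ref{lemChain} and \eqref{ineqMain} yield $C(G)\le c_2Q$.

For the lower bound, let $\rho$ be the distance to $\ell([0,1])$, let $0<\varepsilon<1$, and set $u=(1-(\rho/\varepsilon)^{2/Q})_+$. Summing \eqref{ineqTube} over dyadic shells, we get
\[
 \Norm{\nabla_bu}_{\Leb^Q}^Q\le\Bigl(\frac2Q\Bigr)^Q\varepsilon^{-2}\int_{\{\rho<\varepsilon\}}\rho^{2-Q}\dif\mu\le\Bigl(\frac8Q\Bigr)^Q\frac1\varepsilon\;.
\]
Since $u$ is the uniform limit of its Lipschitz truncations, $K=N(u\ev_1)$ satisfies $K\le8C(G)/(\varepsilon Q)$.

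Let $v$ be a potential of $u\ev_1$. Then $v(\ell(1))-v(e)\ge1-K$ and $\abs{\nabla_bv}\le K+u$. Telescope \eqref{ineqMeansHom}, with $q=2Q$, from each of the points $e$ and $\ell(1)$ to the ball $B(e,2)$. Using \eqref{ineqTube} again, we obtain
\[
 1-K\le C\Norm{\nabla_bv}_{\Leb^{2Q}(B(e,6))}\le C(3K+2\varepsilon^{1/4})\;.
\]
For a small absolute $\varepsilon$, this bounds $K$ from below, and so $C(G)\ge c_1Q$.
\end{proof}

\subsection{General Lie groups}

\begin{proof}[Proof of Theorem~\ref{thmLie}]
Assume (ii). Then $G$ is unimodular, $\nu$ is doubling, and $\nu(r)\ge cr^q$ for all $r>0$. Lemmas~\ref{lemMeans} and~\ref{lemChain} give $\Arc{\varphi}\le C\Norm{\nabla_b\varphi}_{\Leb^q}$. We conclude by Proposition~\ref{propMetric}, with $w=\pi$, and Lemma~\ref{lemPotential}.

Assume (i), and let $\Norm{\nabla_b\varphi}_{\Leb^q}=1$. We claim that
\begin{equation}
\label{ineqLarge}
 \abs{\varphi_{B(x,r)}}\le C\qquad\text{for }x\in G,\ r\ge1\;.
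\end{equation}
If $G$ is not unimodular, there exists $h$ such that the right translation by $h$ doubles $\Leb^q$ norms. Integrating along a geodesic from $e$ to $h$, we get $\Norm{\varphi}_{\Leb^q}\le\Norm{\varphi(\cdot\,h)-\varphi}_{\Leb^q}\le C$, which implies \eqref{ineqLarge}. If $G$ is unimodular, let $P_r\varphi(x)=\varphi_{B(x,r)}$. The same integration gives $\Norm{P_r\varphi-\varphi}_{\Leb^q}\le r$. The operator $P_r$ has norm at most $1$ on $\Leb^\infty$ and at most $\nu(r)^{-1/q}$ from $\Leb^q$ to $\Leb^\infty$. Hence $\varphi_k=P_rP_{2r}\dotsm P_{2^kr}\varphi$ tends uniformly to $0$, and
\[
 \Norm{P_r\varphi}_{\Leb^\infty}\le\sum_{k\ge0}\Norm{\varphi_{k+1}-\varphi_k}_{\Leb^\infty}\le\sum_{k\ge0}2^{k+1}r\,\nu(2^kr)^{-1/q}\le C\;,
\]
because $q<D$. This proves \eqref{ineqLarge}.

After embedding the manifold $G$ in a Euclidean space, we can write $\int_\gamma\varphi$ in the form required by Lemma~\ref{lemLens}. It thus suffices to show that $\abs{\int_\alpha\varphi-\int_\beta\varphi}\le Cr$ for a lens of size $r$. Since $q\ge Q$, Lemma~\ref{lemMeans} gives the hypothesis of Lemma~\ref{lemChain} for $L\le2$, with $g=C\abs{\nabla_b\varphi}$.

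If $r\ge1$, cut $\alpha$ and $\beta$ into arcs of lengths in $[1,2]$. By Lemma~\ref{lemChain} and \eqref{ineqLarge}, the mean of $\abs{\varphi}$ on each of them is bounded, which is enough.

If $r<1$, translate the initial point to $e$ and let $a=\varphi_{B(e,2r)}$. The means of $\abs{\varphi-a}$ on $\alpha$ and on $\beta$ are bounded, and $\abs{a}\le C\log(2/r)$ by \eqref{ineqLarge} and Lemma~\ref{lemMeans}. Fix a smooth $w\colon G\to\R^m$ with $Y_jw_i(e)=\delta_{ij}$. Along $\alpha$ and $\beta$, the derivative of $w$ is $\tau+O(r)$. As these curves have the same endpoints, $\abs{\int_\alpha a-\int_\beta a}\le C\abs{a}r^2\le Cr$. This ends the proof of the sufficiency.

Assume now that the estimate holds. We show that
\begin{equation}
\label{ineqVolume}
 \nu(r)\ge cr^q
\end{equation}
for all small $r$, and also for all large $r$ if $D<\infty$ and $\pi$ exists. In the latter situation $D\ge m\ge2$, because the $1$-Lipschitz map $\pi$ sends $B(e,r)$ onto a Euclidean ball of radius $r$. Fix $0<\varepsilon\le1/4$. In both ranges of $r$, the function $\nu$ is doubling, $\kappa$ is bounded, and $\nu(\varepsilon r)\le C\varepsilon^2\nu(r)$ with $C$ independent of $\varepsilon$. Moreover $r/2\le d(e,\ell(\pm r))\le r$, as one sees by using $w_1$ or $\pi_1$.

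Let $\varphi=(1-d(e,\cdot)/(\varepsilon r))_+\ev_1$, let $K=N(\varphi)$ and let $v$ be a potential of $\varphi$. Integration along $\ell$ gives
\[
 v(\ell(r))-v(\ell(-r))\ge\varepsilon r-2Kr\;.
\]
Since $\varphi$ vanishes on $B(\ell(\pm r),r/4)$, one has $\abs{v-v(\ell(\pm r))}\le Kr$ there. Three applications of Lemma~\ref{lemMeans}, with exponent $1$, lead from each of these balls to $B(e,2r)$. They give
\[
 v(\ell(r))-v(\ell(-r))\le2Kr+Cr\fint_{B(e,6r)}\abs{\nabla_bv}\dif\mu\le Cr(K+\varepsilon^2)\;.
\]
If $\varepsilon$ is small enough, $K$ is thus bounded from below independently of $r$. As $\Norm{\nabla_b\varphi}_{\Leb^q}\le\nu(r)^{1/q}/(\varepsilon r)$, we obtain \eqref{ineqVolume}.

Small radii in \eqref{ineqVolume} give $q\ge Q>1$. If $q<D$, we have (i). If $q\ge D$, let
\[
 \chi_n=\min\bigl(1,\tfrac1n\log_2^+(4^n/d(e,\cdot))\bigr)\;.
\]
Then $\chi_n=1$ on $B(e,2^n)$ and $\Norm{\nabla_b\chi_n}_{\Leb^q}^q\le Cn^{1-q}$. Hence $N(\chi_n\ev_i)\to0$, and by Lemma~\ref{lemPotential}, $\int\tau=0$ along every closed curve. We can therefore define $\pi(x)$ as the integral of $\tau$ along any curve from $e$ to $x$. By left invariance, $\pi$ is a homomorphism. It is continuous, and $\pi(\exp(tY_j))=t\ev_j$. Large radii in \eqref{ineqVolume} now give $q\le D$, and we have (ii).
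\end{proof}

\subsection{Metric spaces}

Let $X$ be a proper geodesic space with a Borel measure $\mu$ such that $\mu(B(x,r))$ is comparable to $r^Q$ for all $x\in X$ and $r>0$, where $Q>1$ is real. Circulation estimates are empty on a tree, so closed curves must be available. We assume that there exists $A\ge1$ such that any two points at distance $R$ from a point $x$ are joined by a curve of length at most $AR$ that avoids $B(x,R/A)$. We write $\Lip u(x)=\limsup_{y\to x}\abs{u(y)-u(x)}/d(x,y)$.

\begin{theorem}
\label{thmLoewner}
For such a space, the following are equivalent.
\begin{enumerate}[(a)]
\item There exists $C$ such that $\abs{\int_\gamma u\dif w}\le C\abs{\gamma}\Norm{\Lip u}_{\Leb^Q(X)}$ for all closed curves $\gamma$, all $1$-Lipschitz $w\colon X\to\R$ and all compactly supported Lipschitz $u\colon X\to\R$.
\item There exist $C$ and $\lambda\ge1$ such that $\fint_B\abs{u-u_B}\dif\mu\le C\Norm{\Lip u}_{\Leb^Q(\lambda B)}$ for all balls $B$ and all Lipschitz $u\colon X\to\R$.
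\end{enumerate}
\end{theorem}

Condition (b) is the $Q$-Poincar\'e inequality that characterizes the Loewner spaces of Heinonen and Koskela \cite{HK}.

\begin{proof}
That (b) implies (a) follows from Lemma~\ref{lemChain} and Proposition~\ref{propMetric}.

Assume (a). Let $\beta\colon[-R,R]\to X$ be a geodesic, let $x=\beta(0)$ and let $r=R/A$. Close $\beta$ by a curve of length at most $AR$ that avoids $B(x,r)$. Given $h\colon[-r,r]\to[-1,1]$ of mean zero, set $w(\beta(t))=\int_{-r}^th$ for $\abs{t}\le r$, and $w=0$ outside $B(x,r)$. Since $\abs{w(\beta(t))}\le r-\abs{t}$, this function is $1$-Lipschitz, and it has a $1$-Lipschitz extension to $X$. Taking the supremum over $h$ in (a), we see that the mean oscillation of $u\circ\beta$ on $[-r,r]$ is at most $C\Norm{\Lip u}_{\Leb^Q(X)}$.

We now localize this bound. Let $u$ be any Lipschitz function and let $g=\Lip u$. Let $a\le b$ be medians of $u\circ\beta$ on two subintervals of $[-r,r]$ of length at least $r/2$. Given $\varepsilon>0$, there is a logarithmic cutoff function $\chi$, equal to $1$ on $B(x,r)$ and supported in $B(x,\lambda r)$, with $\Norm{\Lip\chi}_{\Leb^Q}\le\varepsilon$. Here $\lambda$ depends only on $\varepsilon$ and $X$. The function $\chi\min((u-a)_+,b-a)$ has mean oscillation at least $(b-a)/8$ on $\beta|_{[-r,r]}$. Hence $b-a\le C\Norm{g}_{\Leb^Q(B(x,\lambda r))}+C\varepsilon(b-a)$. For a fixed small $\varepsilon$, this gives
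\begin{equation}
\label{ineqMedians}
 b-a\le C\Norm{g}_{\Leb^Q(B(x,\lambda r))}\;.
\end{equation}

Let $B$ be a ball and let $\beta\colon[0,L]\to X$ be a geodesic between two points $y,z\in B$. Let $M$ be the Hardy--Littlewood maximal function of the restriction of $g^Q$ to $(2+\lambda)B$. Put $t_j=(\frac A{A+1})^j\frac L2$, and let $a_j$ be a median of $u\circ\beta$ on $[t_j-t_j/A,t_j+t_j/A]$. Two consecutive intervals of this form both contain $[t_{j+1},t_j]$, whose length is at least $t_j/(2A)$. Two applications of \eqref{ineqMedians} give
\[
 \abs{a_{j+1}-a_j}\le C\Norm{g}_{\Leb^Q(B(y,(1+\lambda)t_j))}\le Ct_jM(y)^{1/Q}\;.
\]
Since $a_j\to u(y)$, we get $\abs{u(y)-a_0}\le CLM(y)^{1/Q}$. The same argument from the other endpoint leads to
\[
 \abs{u(y)-u(z)}\le Cd(y,z)\bigl(M(y)^{1/Q}+M(z)^{1/Q}\bigr)\;.
\]
Since $Q>1$, the weak type estimate for the maximal function gives
\[
 \fint_BM^{1/Q}\dif\mu\le C\mu(B)^{-1/Q}\Norm{g}_{\Leb^Q((2+\lambda)B)}\;.
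\]
Averaging over $y,z\in B$ proves (b).
\end{proof}

\end{document}
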